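\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,slashed}
\newtheorem{result}{Result}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ns}{\slashed{n}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\begin{document}
\title{Fermionic Casimir attraction\\ without reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Casimir interaction of two bodies coupled to a Dirac field in
$3+1$ dimensions through positive scalar potentials, including
$\delta$-like walls of any shape. For closed walls we find an exact
determinant in which the coupling $g$ enters only through $4g/(4+g^2)$.

For a massless field, we prove that a flat imperfect mirror attracts every
such body, at all distances and temperatures, and does so most strongly
at the bag value $g=2$. For two bounded bodies we give geometric conditions
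under which the energy is negative and the binding is greatest at $g=2$.
We show that any two spheres attract, and obtain the long-distance law for
arbitrary shapes. For finite plates, the maximum need not occur at the bag
value.
\end{abstract}

\section{Introduction}\label{sec:intro}
The sign of a Casimir force is hard to predict once the mirrors cease to be
parallel planes. For bosonic fields there are general theorems, based on
the positivity of the scattering operator of each body~\cite{KK,Bachas}.
For a Dirac field that operator is not Hermitian, and much less is known.

Fosco and Losada~\cite{FL}, building on~\cite{SJ}, computed the fermionic
energy for two parallel $\delta$-like walls with coupling $g$. It is
negative, and its modulus peaks at $g=2$, where the walls impose bag
boundary conditions. Planes with unequal couplings are treated
in~\cite{FF}. Teo~\cite{Teo} obtained the determinant for two bag spheres,
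and found attraction in the limits of small and large separation. The
closest general theorem is that of Fern\'andez, Fosco and
Hansen~\cite{FFH}. It gives repulsion when the potential is odd under a
reflection, subject to a positivity assumption, and its authors ask what
happens away from the symmetric configuration.

Here we extend both conclusions of~\cite{FL}, the sign and the maximum at
$g=2$, to configurations with no symmetry. For a massless field, the
scattering operator of a body with positive coupling has its spectrum in a
sector around the positive real axis. The angle of this sector can be
bounded in terms of the shape, and it vanishes for a plane. It follows that
a flat mirror attracts \emph{any} body, and that the attractive force obeys
\begin{equation}\label{eq:main}
0\,<\,r^2P_{\rm bag}\,\le\,P(g)\,\le\,P_{\rm bag}\,,\qquad
r\equiv\frac{4g}{4+g^2}\,,
\end{equation}
with $P(g)=P_{\rm bag}$ only at $g=2$. Two bounded bodies have negative
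energy whenever their angles add up to less than $\pi/2$. We also cover
two bag plates of any outline and relative orientation, and prove
attraction between unequal, imperfect spheres at every separation.

Section~\ref{sec:method} sets up the determinant and two operator
inequalities. In section~\ref{sec:casimir} we analyze one defect, and then
derive the signs of the energy and force for two.
Section~\ref{sec:bag} deals with the extremal character of the bag
condition, and section~\ref{sec:conc} contains our conclusions.

\section{The method}\label{sec:method}
We use Hermitian $4\times4$ matrices $\gamma_\mu$, and the Euclidean action
\begin{equation}
S=\int d^4x\;\bar\psi\,(\slashed{\partial}+m+V)\,\psi\,,\qquad m\ge0\,.
\end{equation}
The static potential $V$ describes two bodies, a positive distance apart.
A \emph{body} is a nonzero measure
\begin{equation}
d\mu=U(x)\,d^3x+g(x)\,d\sigma\,.
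\end{equation}
Here $U\ge0$ is bounded with compact support, and $g\ge0$ is a bounded
function on a smooth compact surface with area element $d\sigma$. Either
term may be absent, and the body need not be connected. Since $g$ may
vanish on part of the surface, walls with edges are included. One of the
two bodies may instead be an infinite plane with constant $g$. As
in~\cite{FL}, a $\delta$-function multiplies the mean of the two boundary
values of $\psi$.

At Euclidean frequency $\xi$ the free propagator is
$G=(\gamma\cdot\nabla+i\xi\gamma_0+m)^{-1}$. For $m=0$ it is
anti-Hermitian, with kernel
\begin{equation}\label{eq:G}
G(x)=\frac{e^{-|\xi|\rho}}{4\pi\rho^2}
\Big[(1+|\xi|\rho)\,\gamma\cdot\hat x-i\xi\rho\,\gamma_0\Big]\,,\qquad
\rho=|x|\,.
\end{equation}
Let $K_j$ be the operator with kernel $G(x-y)$ on $L^2(\mu_j)$, taken as a
principal value on surfaces. It is bounded, by the standard theory of
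layer potentials~\cite{AMV,BEHL}. Let $G_{12}$ and $G_{21}$ be the
operators with the same kernel between the two bodies. Writing
$\re A=(A+A^*)/2$, we have $\re K_j\ge0$, because $\re G$ is $m$ times the
Yukawa propagator. Hence
\begin{equation}
T_j=(1+K_j)^{-1}
\end{equation}
exists and $\|T_j\|\le1$.

Following~\cite{FL}, we introduce auxiliary Grassmann fields on the bodies
and integrate out $\psi$. Each frequency contributes the determinant of
$\left(\begin{smallmatrix}1+K_1&G_{12}\\G_{21}&1+K_2\end{smallmatrix}\right)$.
Removing the two self-energies leaves the interaction energy
\begin{equation}\label{eq:E}
E=-\int_{-\infty}^{\infty}\frac{d\xi}{2\pi}\,f(\xi)\,,\qquad
f=\ln\big|\det(1-T_1G_{12}T_2G_{21})\big|\,.
\end{equation}
This is the usual scattering formula~\cite{KK,Teo}, and we adopt it as the
definition of $E$. It needs no regularization. The operators $G_{12}$ and
$G_{21}$ are Hilbert--Schmidt, with norms that decay exponentially in
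$|\xi|$, and the block matrix has an inverse of norm at most one. These
two facts give $|f|\le\|G_{12}\|_2\|G_{21}\|_2$.

At nonzero temperature, the integral becomes a sum over fermionic
Matsubara frequencies, and $E$ is the free energy. Whatever we prove for
each $\xi\neq0$ therefore holds at every temperature.

For $m=0$ we have $K_j^*=-K_j$ and $G_{21}=-G_{12}^*$. Then $T_j$ is
normal, $\re T_j=T_j^*T_j$, and
\begin{equation}\label{eq:f}
f=\ln\big|\det(1+T_1Y)\big|\,,\qquad Y=G_{12}T_2G_{12}^*\,.
\end{equation}

To control (\ref{eq:f}) we use the classical notion of a sectorial
operator~\cite{Kato}. For $0\le\beta<\pi/2$, let $\Delta_\beta$ be the
closed sector $|\arg z|\le\beta$. We say that $Y$ \emph{has angle} $\beta$
if $\langle u,Yu\rangle\in\Delta_\beta$ for all $u$. This property is
preserved by $Y\to BYB^*$. For a normal operator, it means that the
spectrum lies in $\Delta_\beta$. We need two elementary facts, in which
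$A$ is bounded and $Y$ is of trace class.

\medskip\noindent
{\bf (I)} \emph{If $A$ and $Y$ have angle $\beta$ and $\re A>0$, then for
$t\ge0$ the operator $Y_t=Y(1+tAY)^{-1}$ exists and has angle $\beta$.}

Indeed, for $v=(1+tAY)u$,
\begin{equation}
\langle v,Yu\rangle=\langle u,Yu\rangle+t\,\overline{\langle Yu,AYu\rangle}
\;\in\;\Delta_\beta\,.
\end{equation}
If $v=0$ and $t>0$, the real part of this equation gives $Yu=0$, so $u=0$.
The Fredholm alternative then gives the inverse, and the left-hand side
equals $\langle v,Y_tv\rangle$.

\medskip\noindent
{\bf (II)} \emph{Let $A$ be normal and invertible with angle $\alpha$, and
let $Y\ne0$ have angle $\beta$, where $\alpha+\beta\le\pi/2$. Then
$\re\tr(AY)\ge0$. The inequality is strict if the spectral measure $\Pi$
of $A$ is carried by $|\arg z|<\pi/2-\beta$.}

To see this, note that the complex measure $\nu(\cdot)=\tr[\Pi(\cdot)Y]$
takes values in $\Delta_\beta$. Thus $d\nu=e^{i\varphi}d|\nu|$ with
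$|\varphi|\le\beta$, and $\nu\neq0$ because $\re\tr Y>0$. The claim follows
from
\begin{equation}
\re\tr(AY)=\int|z|\cos(\arg z+\varphi)\,d|\nu|(z)\,.
\end{equation}

\section{Casimir energy}\label{sec:casimir}
\subsection{One defect}\label{ssec:one}
By a \emph{closed wall} we mean a surface $\Sigma$ with constant $g>0$,
which is either the smooth boundary of a bounded region or an infinite
plane. The other body is assumed to lie entirely on one side of it. For
such a wall we work in $L^2(d\sigma)$, where $T=(1/g+\cK)^{-1}$ and $\cK$
is the operator $K$ at unit coupling.

Let $n$ be the outer normal and $\ns=\gamma\cdot n$. We recall the jump
relations and Cauchy's formula~\cite{AMV,BEHL}. The field generated by a
surface density $h$ has boundary values $(\cK\pm\ns/2)h$, outside and
inside respectively. The boundary values $\phi$ of interior solutions of
the free equation form the eigenspace $\cK\ns\phi=-\phi/2$, and for them
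the density $\ns\phi$ generates no field outside. Decaying exterior
solutions form the eigenspace $\cK\ns\phi=\phi/2$, and for them $\ns\phi$
generates no field inside. The two eigenspaces span $L^2(d\sigma)$, so
$(\cK\ns)^2=1/4$.

Now define
\begin{equation}\label{eq:tau}
\cS=\cK+\ns\cK\ns\,,\qquad \tau=r\,(1+r\cS)^{-1}\,,
\end{equation}
with $r$ as in (\ref{eq:main}). Up to a factor $\ns$, $\cS$ is a Dirac
version of the Kerzman--Stein operator~\cite{KS}. From $(\cK\ns)^2=1/4$ we
find that $\cS$ commutes with $\cK\ns$, and that
\begin{equation}
(1/g+\cK)(1+g\,\ns\cK\ns)=1/r+\cS\,.
\end{equation}
Therefore $T=\tau+g\,\ns\cK\ns\,\tau$.

Suppose that the wall is body 1. The range of $G_{12}$ lies in one of the
two eigenspaces, which $\tau$ preserves. On it, the second term of $T$
produces a density $\ns\phi$, with $\phi$ in the same eigenspace. This
density generates no field on body 2. Thus
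$G_{21}TG_{12}=G_{21}\tau G_{12}$, and we have shown:

\begin{result}\label{res:tau}
For any $m\ge0$, the operator $T$ of a closed wall may be replaced in
(\ref{eq:E}) by $\tau$. The energy depends on the coupling of that wall
only through $r$.
\end{result}

The resulting invariance under $g\to4/g$ agrees with a known unitary
equivalence of $\delta$-shell Hamiltonians~\cite{Mas,HOP}.

As a check, consider a plane $x_3=0$. Put
$\slashed{q}=\xi\gamma_0+k_1\gamma_1+k_2\gamma_2$ and
$\omega=\sqrt{q^2+m^2}$. Then
\begin{equation}\label{eq:Gk}
\widetilde G(k,x_3)=\frac12\Big(\frac{m-i\slashed{q}}{\omega}
+\gamma_3\,{\rm sgn}\,x_3\Big)e^{-\omega|x_3|}\,,\qquad
\cS=\frac m\omega\,.
\end{equation}
For two planes a distance $L$ apart, $G_{12}G_{21}$ has the double
eigenvalues $0$ and $-q^2e^{-2\omega L}/\omega^2$. With equal couplings,
each momentum contributes to the determinant the factor
\begin{equation}
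\Big[1+\frac{16g^2q^2e^{-2\omega L}}{[(4+g^2)\omega+4gm]^2}\Big]^2\,,
\end{equation}
which is the result of~\cite{FL}.

\emph{From now on $m=0$}, so that $\cS$ is anti-Hermitian and $\tau$ is
normal. We say that a body has angle $\vartheta$ if $T$, or $\tau$ for a
closed wall, has that angle at every frequency. This holds whenever
$\tan\vartheta$ bounds $\|K\|$, or $r\|\cS\|$, respectively. By
(\ref{eq:Gk}), an infinite plane has $\tau=r$ and angle zero.

\paragraph{Flat plates.} Consider a bounded subset of a plane, with
$0\le g(x)\le\bar g$. On the whole plane $\cK=J/2$, where
$J=-i\slashed{q}/\omega$ is unitary. For the plate,
$\langle h,Kh\rangle=\frac12\langle gh,Jgh\rangle_{L^2(d\sigma)}$, so we
may take
\begin{equation}\label{eq:plate}
\tan\vartheta=\bar g/2\,.
\end{equation}
Moreover, $\pm i\bar g/2$ are not eigenvalues of $K$. Otherwise $F=gh$
would be a compactly supported eigenfunction of $J$, with
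$\slashed{q}\widetilde F=\mp\omega\widetilde F$. Since $\widetilde F$ is
entire, $\omega$ would be meromorphic in $k_1$ for generic $k_2$, which is
false.

\paragraph{Curved closed walls.} For $x,y\in\Sigma$, put
\begin{equation}
v=x-y\,,\quad\rho=|v|\,,\quad u=n_x-n_y\,,\quad
p=u+2(\hat v\cdot n_y)\,\hat v\,.
\end{equation}
By (\ref{eq:G}), the kernel of $\ns\cS=\ns\cK+\cK\ns$ is
\begin{equation}\label{eq:Skernel}
\frac{e^{-|\xi|\rho}}{4\pi\rho^2}
\Big[(1+|\xi|\rho)\,\slashed{p}\;\gamma\cdot\hat v
-i\xi\rho\,\slashed{u}\gamma_0\Big]\,.
\end{equation}
The lengths $|p|$ and $|u|$ are symmetric in $x,y$, and both are $O(\rho)$.
Using $(1+s)e^{-s}\le1$, $se^{-s}\le1/e$ and Schur's test, we obtain, for
all $\xi$,
\begin{equation}\label{eq:eta}
\|\cS\|\le\eta(\Sigma)\equiv\sup_{x\in\Sigma}\,\frac1{4\pi}
\int_\Sigma\frac{|p|+|u|/e}{\rho^2}\,d\sigma(y)\,.
\end{equation}
We may thus take $\tan\vartheta=r\eta$. The number $\eta$ is finite and
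scale invariant. For a sphere, $p=0$ and $\eta=1/e$.

Let now $\Sigma$ be convex, with all principal radii of curvature in
$[R_-,R_+]$. By Blaschke's rolling theorem~\cite{Blaschke}, an internally
tangent ball of radius $R_-$ lies inside $\Sigma$, and one of radius $R_+$
contains $\Sigma$. Hence $|v-R_-n_x+R_+n_y|\le R_+-R_-$, and likewise with
$x$ and $y$ exchanged. Squaring these two inequalities gives
\begin{equation}
|u-\kappa v|^2+2\delta\,|v\cdot w|\le\delta^2\rho^2\,,
\end{equation}
where $w=n_x+n_y$ and $\kappa\pm\delta=1/R_\mp$. In particular,
$|u|\le\rho/R_-$ and $|\hat v\cdot w|\le\delta\rho/2$. Since
$p=u_\perp+(\hat v\cdot w)\hat v$, with $u_\perp$ the part of $u$ normal
to $v$,
\begin{equation}
|p|^2\le|u-\kappa v|^2+2\delta\rho\,|\hat v\cdot w|\le\delta^2\rho^2\,.
\end{equation}
The outer ball also gives $n_y\cdot(y-x)\ge\rho^2/(2R_+)$. So
$d\sigma/\rho\le2R_+\,d\Omega$, where $d\Omega$ is the solid angle seen
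from $x$, whose total is $2\pi$. Altogether,
\begin{equation}\label{eq:convex}
\eta(\Sigma)\le\frac\Lambda e+\frac{\Lambda-1}{2}\,,\qquad
\Lambda=\frac{R_+}{R_-}\,.
\end{equation}

\subsection{A body and a flat mirror}\label{ssec:flat}
Place a mirror with coupling $g$ at $x_3=0$, and an arbitrary body in
$x_3>0$, at a distance $L$ from it. Let $G_1$ propagate from the mirror to
the body, and let $T$ be the operator of the body. By
Result~\ref{res:tau},
\begin{equation}
f=\ln|\det(1+rX)|\,,\qquad X=G_1^*\,T\,G_1\,.
\end{equation}
The operator $X$ acts on the plane, and $\re X=(TG_1)^*(TG_1)$ is
nonnegative and nonzero. By (\ref{eq:Gk}), increasing $L$ by $\epsilon$
multiplies $G_1$ on the right by $e^{-\epsilon\omega}$. Hence
$\partial_LX=-\omega X-X\omega$. The force towards the mirror is then
\begin{equation}\label{eq:P}
P\equiv\frac{\partial E}{\partial L}
=\int_{-\infty}^\infty\frac{d\xi}{\pi}\,
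\tr\big(\omega^{1/2}\,\re W\,\omega^{1/2}\big)\,,
\end{equation}
where
\begin{equation}
Z=(1+rX)^{-1}\,,\qquad W=rXZ=1-Z\,.
\end{equation}
All these traces exist and decay exponentially in $|\xi|$, since
$G_1\omega^s$ is Hilbert--Schmidt, with exponentially decaying norm, for
every $s\ge0$. Direct multiplication gives
\begin{equation}\label{eq:ReW}
\re W=W^*W+rZ^*(\re X)Z=WW^*+rZ(\re X)Z^*\,.
\end{equation}
Thus $\re W$ is nonnegative and nonzero, and the integrand of
(\ref{eq:P}) is strictly positive.

\begin{result}\label{res:flat}
A flat mirror with any $g>0$ attracts every body lying on one side of it,
at all distances and temperatures.
\end{result}

The operator $X$ also gives a short proof of the fermionic counterpart of
the reflection theorem of~\cite{KK,Bachas}. Let two bodies lie on opposite
sides of the plane $x_3=0$, which now carries no mirror. Equation
(\ref{eq:Gk}) implies $G_{12}=-G_1\gamma_3G_2^*$, so that
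$f=\ln|\det(1+X_1\gamma_3X_2\gamma_3)|$. The reflection is implemented on
spinors by $i\gamma_3\gamma_5$. For mirror images, therefore,
$\gamma_3X_2\gamma_3=\gamma_5X_1\gamma_5=X_1^*$, and
$f=\ln\det(1+X_1X_1^*)$. Separating the bodies replaces $X_1$ by
$e^{-\epsilon\omega}X_1e^{-\epsilon\omega}$, which lowers every nonzero
singular value. Hence a body also attracts its mirror image.

\subsection{Two defects}\label{ssec:two}
Consider two bodies with angles $\vartheta_1\le\vartheta_2$, in any
relative position. Let $A$ be the operator $T$ or $\tau$ of body 1, and
form $Y$ as in (\ref{eq:f}) with the corresponding operator of body 2.
Both $A$ and $Y$ have angle $\vartheta_2$, and $Y\neq0$. By (I), $Y_t$ has
angle $\vartheta_2$ too. Differentiating $\ln\det(1+tAY)$, we find
\begin{equation}
f=\int_0^1dt\,\re\tr(AY_t)\,.
\end{equation}
By (II), the integrand is strictly positive if
$\vartheta_1+\vartheta_2<\pi/2$. If body 1 is a flat plate, this remains
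true when $\vartheta_1+\vartheta_2=\pi/2$, because the endpoints
$\pm i\bar g/2$ carry no spectral weight. With (\ref{eq:plate}),
(\ref{eq:eta}) and (\ref{eq:convex}), we conclude:

\begin{result}\label{res:two}
If $\vartheta_1+\vartheta_2<\pi/2$, then $E<0$ at every temperature and in
every relative position. In particular, or by the limiting case above,
$E<0$ for:
\begin{itemize}
\item[(a)] two flat plates of any outlines with $\bar g_1\bar g_2\le4$,
including two bag plates;
\item[(b)] two closed walls with $r_1r_2\,\eta(\Sigma_1)\,\eta(\Sigma_2)<1$;
\item[(c)] two convex walls with $\Lambda\le1.7$, whatever their sizes and
couplings.
\end{itemize}
\end{result}

\subsection{Two spheres}\label{ssec:spheres}
For spheres we can also fix the sign of the force. Let their radii be
$R_1,R_2$, and the distance between their centers $d>R_1+R_2$. We first
show that $f$ does not decrease when one radius grows.

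Take $\xi>0$; the other sign is identical. In polar coordinates about the
center of sphere 1, the free equation for $\Psi=\rho\psi$ reads
\begin{equation}
\partial_\rho\Psi=\big(\mathcal L/\rho+\xi\Gamma\big)\Psi\,,\qquad
\Gamma=i\gamma_0\ns\,.
\end{equation}
Here $\mathcal L=1+2\,{\bf S}\cdot{\bf L}$ is the spin-orbit operator, with
eigenvalues $\pm\ell$, $\ell=1,2,\dots$. The operators $\mathcal L$,
$\Gamma$ and $\ns$ anticommute with one another. The spinors on the sphere
thus split into two-dimensional blocks, in which
$\mathcal L=\ell\sigma_3$, $\Gamma=\sigma_1$ and
$\ns=\varepsilon\sigma_2$, with $\varepsilon=\pm1$.

In a given block, write the regular solution as $N(\cos a,\sin a)$, and the
decaying one as a multiple of $(-\sin b,\cos b)$. In terms of modified
Bessel functions,
\begin{equation}
\tan a=\frac{I_{\ell+1/2}(\xi\rho)}{I_{\ell-1/2}(\xi\rho)}\,,\qquad
\tan b=\frac{K_{\ell-1/2}(\xi\rho)}{K_{\ell+1/2}(\xi\rho)}\,.
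\end{equation}
Both angles lie in $(0,\pi/4)$, with $a\to0$ at the origin and $b\to\pi/4$
at infinity. Define $\lambda>0$ and $c$ by $\lambda e^{2ic}=\ell/\rho+i\xi$,
so that $c$ increases from $0$ to $\pi/4$. The radial equation becomes
\begin{equation}\label{eq:riccati}
\frac{N'}{N}=\lambda\cos2(c-a)\,,\quad a'=\lambda\sin2(c-a)\,,\quad
b'=\lambda\sin2(b-c)\,.
\end{equation}
It follows that $a\le c\le b$. Indeed, a positive $a-c$ would grow as
$\rho$ decreases, and a positive $c-b$ would grow as $\rho$ increases,
contradicting the limits.

Let $Q=1/2-\cK\ns$ be the projector onto the regular solution along the
decaying one, and put $\theta=b-a$. Then
\begin{equation}
\cS=(Q^*-Q)\ns=-i\varepsilon\tan\theta\,.
\end{equation}
By (\ref{eq:eta}), $\tan\theta\le1/e$, and so $0\le\theta<\pi/8$.

The field coming from sphere 2 is a sum of regular solutions, whose
coefficients do not depend on $R_1$. In $G_{12}^*\tau_1G_{12}$, the whole
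dependence on $R_1$ is therefore carried by the factors
\begin{equation}
z=\frac{N^2}{1/r_1-i\varepsilon\tan\theta}\,,\qquad
\frac{z'}{z}=\frac{2N'}{N}
+\frac{i\varepsilon\,\theta'\sec^2\theta}{1/r_1-i\varepsilon\tan\theta}\,,
\end{equation}
evaluated at $\rho=R_1$. From (\ref{eq:riccati}) we have
$2N'/N\ge2\lambda\cos2\theta$ and $|\theta'|\le\lambda\sin2\theta$. Since
$r_1\le1$, the last term in $z'/z$ has modulus at most
$2\lambda\sin\theta$. As $\sin\theta/\cos2\theta<\sin(\pi/4)$, we obtain
$|\arg(z'/z)|<\pi/4$. Together with $|\arg z|\le\theta$, this gives
$|\arg z'|<3\pi/8$.

Denoting by $e_j$ the normalized regular solution on the sphere in block
$j$,
\begin{equation}
\frac{\partial f}{\partial R_1}=\re\sum_j\frac{z_j'}{N_j^2}\,
\big\langle e_j,\,Y(1+\tau_1Y)^{-1}e_j\big\rangle\,.
\end{equation}
The sum converges geometrically in $\ell$, because the incoming field is
regular in a larger ball. By (I), each matrix element lies in
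$\Delta_{\pi/8}$, so each term has nonnegative real part. Thus
$\partial f/\partial R_1\ge0$, and the same holds for $R_2$.

By Result~\ref{res:two}, $E<0$, so $|E|$ is nondecreasing in both radii.
At zero temperature $E$ is homogeneous of degree $-1$ in the lengths.
Therefore $d\,|E(R_1,R_2,d)|=|E(R_1/d,R_2/d,1)|$ is nonincreasing in $d$.

\begin{result}\label{res:spheres}
At zero temperature, two spherical walls exterior to each other attract,
for any radii, positive couplings and separation. More precisely,
$\partial E/\partial d\ge|E|/d>0$.
\end{result}

\subsection{Large distances}\label{ssec:far}
We return to two arbitrary bounded bodies, at zero temperature, and
displace body 1 by $d\,\hat e$. With $\xi=s/d$, equation (\ref{eq:G}) gives
\begin{equation}
d^2\,G(d\hat e+x-y)\;\longrightarrow\;\mathcal G(s)=
\frac{e^{-|s|}}{4\pi}\big[(1+|s|)\,\gamma\cdot\hat e-is\gamma_0\big]
\end{equation}
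as $d\to\infty$, uniformly on the bodies. The left-hand side is bounded by
a constant times $(1+|s|)e^{-|s|/2}$. Besides, $T_j$ tends in norm to its
value at $\xi=0$, since the kernel (\ref{eq:G}) differs from its static
limit by at most $|\xi|/(2\pi\rho)$. Only the first term in the expansion
of $\ln\det$ survives, and dominated convergence yields
\begin{equation}\label{eq:limit}
d^5E\;\longrightarrow\;-\int_{-\infty}^\infty\frac{ds}{2\pi}\,
\re\tr\big(t_1\mathcal G\,t_2\,\mathcal G^\dagger\big)\,,\qquad
t_j=\int d\mu_j\;T_j{\bf 1}\,\Big|_{\xi=0}\,.
\end{equation}
Here $T_j$ acts on the columns of the constant unit matrix ${\bf 1}$.

At $\xi=0$, $K_j$ preserves the functions with values in the real algebra
generated by $\gamma_1,\gamma_2,\gamma_3$. So does $T_j$, and $t_j$ belongs
to that algebra. Also, $\gamma_0K_j\gamma_0=K_j^*$ implies
$\gamma_0t_j\gamma_0=t_j^\dagger$, which excludes terms with one or two
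$\gamma$-matrices. Thus
\begin{equation}
t_j=C_j+\chi_j\,\gamma_1\gamma_2\gamma_3\,,
\end{equation}
with real $C_j$ and $\chi_j$. We have $C_j>0$, because $\re T_j=T_j^*T_j$.
Both numbers are invariant under rotations, while $\chi_j$ changes sign
under reflections. The trace in (\ref{eq:limit}) equals
\begin{equation}
\frac{e^{-2|s|}}{4\pi^2}
\Big[C_1C_2\,(1+2|s|+2s^2)-\chi_1\chi_2\,(1+2|s|)\Big]\,.
\end{equation}
The same estimates apply to $d\,\partial_dE$. There the integrand of
(\ref{eq:limit}) is acted on by $s\partial_s-4$, which multiplies the
integral by $-5$. Performing the integral, we arrive at:

\begin{result}\label{res:far}
For any two bounded bodies at zero temperature,
\begin{equation}\label{eq:far}
E=-\frac{3C_1C_2-2\chi_1\chi_2}{8\pi^3d^5}+o(d^{-5})\,,
\end{equation}
and this expansion may be differentiated in $d$. The leading term does not
depend on the orientations. It is attractive whenever $\chi_1\chi_2\le0$,
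and in particular when one of the bodies is congruent to its mirror image.
\end{result}

For a sphere, (\ref{eq:Skernel}) vanishes at $\xi=0$, and $C=4\pi R^2r$.
Then $E\simeq-6r_1r_2R_1^2R_2^2/(\pi d^5)$, which for $r_1=r_2=1$
reproduces the result of~\cite{Teo}.

\section{The bag condition as an extremum}\label{sec:bag}
The $\delta$-interaction relates the outer and inner values of the field by
\begin{equation}
\ns(\psi_+-\psi_-)+\tfrac g2(\psi_++\psi_-)=0\,.
\end{equation}
For $g=2$ this splits into the bag conditions $(1\pm\ns)\psi_\pm=0$. This
is also the only coupling with $r=1$; all others have $r<1$. In view of
Result~\ref{res:tau}, the question for a closed wall is whether the
interaction grows with $r$.

Consider first the flat mirror of section~\ref{ssec:flat}. There
$r\,\partial_rW=W-W^2$. Expanding $(W\mp W^*)^*(W\mp W^*)\ge0$ gives
\begin{equation}
\pm\re W^2\le\tfrac12(W^*W+WW^*)\,.
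\end{equation}
Combining this with (\ref{eq:ReW}), we find
\begin{equation}
\frac r2\big[Z^*(\re X)Z+Z(\re X)Z^*\big]\;\le\;\re(W-W^2)\;\le\;2\re W\,.
\end{equation}
The left-hand side is nonnegative and nonzero. Inserting these bounds in
(\ref{eq:P}) yields $0<r\,\partial_rP\le2P$, which we integrate from $r$
to $1$.

\begin{result}\label{res:bagflat}
For every body, distance and temperature, the attraction exerted by a flat
mirror increases strictly with $r$ and satisfies (\ref{eq:main}). Its
maximum is attained only at $g=2$.
\end{result}

Next, let body 1 be a bounded closed wall, and put
$\alpha=\arctan\eta(\Sigma_1)$. From (\ref{eq:tau}),
\begin{equation}
\frac{\partial f}{\partial r_1}
=\re\tr\Big[(1+r_1\cS)^{-2}\;Y(1+\tau_1Y)^{-1}\Big]\,.
\end{equation}
The first factor is normal, and for $r_1<1$ its angle is smaller than
$2\alpha$. By (I), the second has angle $\max(\alpha,\vartheta_2)$.
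Applying (II), and then (\ref{eq:convex}), we obtain:

\begin{result}\label{res:bagcurved}
If $2\alpha+\max(\alpha,\vartheta_2)\le\pi/2$, then $|E|$ increases
strictly with $r_1$, at every temperature and in every relative position.
Hence, for two closed walls with $\eta\le1/\sqrt3$, the unique maximum of
$|E|$ over $g_1,g_2>0$ is at $g_1=g_2=2$. This includes all pairs of
spheres, and all pairs of convex walls with $\Lambda\le1.2$.
\end{result}

Finally, we show that these statements do not extend to walls with edges.
Take a flat plate with constant $g$, so that $\chi=0$. Let $\nu$ be the
spectral measure of the static operator $-i\cK$, restricted to the plate,
averaged over the four constant basis spinors. It is positive, and by
section~\ref{ssec:one} it is carried by the open interval $(-1/2,1/2)$.
Thus
\begin{equation}
C(g)=\int\frac{g\,d\nu(\lambda)}{1+g^2\lambda^2}\,,\qquad
C'(2)=\int\frac{1-4\lambda^2}{(1+4\lambda^2)^2}\,d\nu(\lambda)>0\,.
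\end{equation}
By (\ref{eq:far}), a plate with $g$ slightly larger than $2$ binds any
sufficiently distant bounded body more strongly than a bag plate of the
same outline does.

\section{Conclusions}\label{sec:conc}
We reduced the Casimir energy of closed $\delta$-like walls of any shape to
a determinant in which coupling and geometry appear separately, through $r$
and $\cS$. For parallel planes it returns the formula of~\cite{FL}.

For a massless field, the attraction and the maximum at the bag value both
survive when one of the two planes is replaced by an arbitrary body. When
both mirrors are curved, the negativity of the energy and the maximum hold
under explicit bounds on a scale-invariant integral over each surface. For
spheres the force is attractive at all separations. For finite plates, on
the other hand, the bag value can fail to be the maximum.

Our sign results require $m=0$, since they rest on the anti-Hermiticity of
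the free propagator. The conditions in Results~\ref{res:two}
and~\ref{res:bagcurved} are sufficient, and we do not claim that they are
necessary. We have not decided whether $E<0$ for \emph{every} pair of
bounded bodies with positive couplings. By (\ref{eq:far}), repulsion at
leading order in $1/d$ would require two chiral bodies with
$2\chi_1\chi_2>3C_1C_2$.

\begin{thebibliography}{99}
\bibitem{KK} O.~Kenneth and I.~Klich, Phys.\ Rev.\ Lett.\ {\bf 97}, 160401
(2006); Phys.\ Rev.\ B {\bf 78}, 014103 (2008).
\bibitem{Bachas} C.~P.~Bachas, J.\ Phys.\ A {\bf 40}, 9089 (2007).
\bibitem{FL} C.~D.~Fosco and E.~L.~Losada, \emph{Functional approach to the
fermionic Casimir effect}, arXiv:0805.2922.
\bibitem{SJ} P.~Sundberg and R.~L.~Jaffe, \emph{The Casimir effect for
fermions in one dimension}, arXiv:hep-th/0308010.
\bibitem{FF} A.~Fern\'andez and C.~D.~Fosco, \emph{Parity-dependent Casimir
forces and Hall currents for a confined Dirac field}, arXiv:2603.08601.
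\bibitem{Teo} L.~P.~Teo, \emph{Fermionic Casimir effect between spheres},
arXiv:1503.07934.
\bibitem{FFH} A.~Fern\'andez, C.~D.~Fosco and G.~Hansen, \emph{On the sign
of the Casimir force between two bodies coupled to a Dirac field},
arXiv:2505.13682.
\bibitem{AMV} N.~Arrizabalaga, A.~Mas and L.~Vega, \emph{Shell interactions
for Dirac operators}, J.\ Math.\ Pures Appl.\ {\bf 102}, 617 (2014).
\bibitem{BEHL} J.~Behrndt, P.~Exner, M.~Holzmann and V.~Lotoreichik,
\emph{On Dirac operators in $\mathbb R^3$ with electrostatic and Lorentz
scalar $\delta$-shell interactions}, arXiv:1901.11323.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}
(Springer, 1966), Chapter V.
\bibitem{KS} N.~Kerzman and E.~M.~Stein, Math.\ Ann.\ {\bf 236}, 85 (1978).
\bibitem{Mas} A.~Mas, \emph{Dirac operators, shell interactions and
discontinuous gauge functions across the boundary}, arXiv:1512.03573.
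\bibitem{HOP} M.~Holzmann, T.~Ourmi\`eres-Bonafos and K.~Pankrashkin,
\emph{Dirac operators with Lorentz scalar shell interactions},
arXiv:1711.00746.
\bibitem{Blaschke} W.~Blaschke, \emph{Kreis und Kugel} (Veit, Leipzig,
1916).
\end{thebibliography}
\end{document}
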